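\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\bN}{\mathbf N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\rr}{\mathbb R}
\newcommand{\git}{/\!\!/}
\newcommand{\inv}{^{-1}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Orthogonal ADHM data via isotropic reduction]{Flatness and normality for orthogonal ADHM data via isotropic reduction}
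\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the moment map which defines the ADHM data of framed $\SO(N,\rr)$-instantons with instanton number $n$.
Choy proved that $\mu$ is flat for $N\ge4$, that the regular data are dense in $\mu\inv(0)$, and that $\mu\inv(0)$ is reduced with $n+1$ irreducible components for $N=4$ and is irreducible and normal for $N\ge5$.
We give a short proof of this theorem which uses only linear algebra and textbook commutative algebra.
An induction on $n$, uniform in $N$, shows that the non-regular data have codimension at least $N-3$.

The same induction recovers Choy's flatness theorem for $N=3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec: intro}

Let $K$ be a compact group of classical type.
The ADHM construction, in Donaldson's form \cite{Do}, describes framed $K$-instantons by the zeros of a quadratic moment map.
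One needs the scheme structure of the zero fibre in order to read the integral formula of Nekrasov and Shadchin \cite{NS} as a Hilbert series.
The required results are due to Crawley-Boevey \cite{CB} for unitary groups, and to Choy for symplectic groups \cite{Ch0} and orthogonal groups \cite{Ch1}\cite{Ch2}.
Our purpose is to give a short, self-contained proof in the orthogonal case.

\subsection{Main result}\label{subsec: main result}

Fix a complex symplectic vector space $V$ of dimension $2n$ and a complex orthogonal vector space $W$ of dimension $N$.
Both forms are written $(\,,\,)$.
Put $G:=\Sp(V)$, $\fg:=\Lie(G)$ and
	$$
	\begin{aligned}
	\fp&:=\{B\in\End(V)\mid (Bu,v)=(u,Bv)\text{ for all }u,v\in V\},\\
	\bN&:=\fp\oplus\fp\oplus\Hom(W,V).
	\end{aligned}
	$$
The adjoint $i^*\colon V\to W$ of $i\in\Hom(W,V)$ is defined by $(w,i^*v)=(iw,v)$.
The moment map of the $G$-action on $\bN$ is
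	$$
	\mu\colon\bN\to\fg,\quad (B_1,B_2,i)\mapsto[B_1,B_2]+ii^*.
	$$
We give $\mu\inv(0)$ the scheme structure of a fibre, and call its points SO-\textit{data}.

A triple $(B_1,B_2,i)$ is \textit{stable} if $V$ is the only $B_1,B_2$-invariant subspace containing $i(W)$.
It is \textit{costable} if $0$ is the only $B_1,B_2$-invariant subspace of $\Ker(i^*)$, and \textit{regular} if it is both stable and costable.
We write $\mu\inv(0)^\reg$ for the set of regular SO-data.

\begin{thm}[Choy]\label{th: main}
If $N\ge3$, then $\mu$ is flat.
If $N\ge4$, then $\mu\inv(0)$ is reduced and contains $\mu\inv(0)^\reg$ as a Zariski dense open subset.
In addition:

$(1)$ For $N=4$, $\mu\inv(0)$ has exactly $n+1$ irreducible components.

$(2)$ For $N\ge5$, $\mu\inv(0)$ is irreducible and normal.
\end{thm}

For $N\ge4$ this is \cite[Theorem 1.1]{Ch1}.
Flatness for $N=3$ is one of the main results of \cite{Ch2}.
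The invariants in a normal domain form a normal domain, so (2) implies that the Uhlenbeck space $\mu\inv(0)\git G$ is an irreducible normal variety for $N\ge5$.

\subsection{Flatness and normality by one induction}\label{subsec: method}

We first recall the proof in \cite{Ch1}, the only earlier one known to us.
Flatness for $N\ge4$ is reduced there, through normal forms of nilpotent elements of $\fp$, to a modality computation for the truncated current algebra $\mathfrak{sl}_2[z]/(z^n)$.
An \'etale factorization property reduces the local questions to $n\le2$.
These cases are settled by Kraft--Procesi's theory \cite{KP}: the case $n=2$, $N=5$ by a list of orbits of nilpotent pairs, and larger $N$ by base change.
For $N=3$ a different estimate is needed \cite{Ch2}.

We use none of these steps.
Instead we show directly that the non-regular locus has codimension at least $N-3$ (Lemma \ref{lem: codim}).
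The values $0,1,2$ of this bound give flatness, reducedness and normality respectively.
The bound comes from the following construction.
After $B_1,B_2$ are shifted by scalars, a non-regular datum has a vector $e\ne0$ killed by $B_1$, $B_2$ and $i^*$.
It then induces a datum on $e^\perp/\cc e$, its \textit{isotropic reduction}, and the data with a given reduction form a quadric cone.
Counting the pairs consisting of a datum and such a vector in two ways gives the induction step.
The same count, together with Hartshorne's connectedness theorem, shows that $B_1$ generically has $n$ distinct eigenvalues (Lemma \ref{lem: dense}).
On that locus the equation $\mu=0$ can be solved explicitly, which gives the components for $N=4$.

Several of the ideas are borrowed.
The two-way count is modelled on Ellingsrud--Lehn's induction for Quot schemes of surfaces \cite[\S2]{EL}, which extends a technique of Ellingsrud--Str{\o}mme \cite{ES}.
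Crawley-Boevey \cite[\S\S5--6]{CB} makes related counts of extensions for preprojective algebras.
What we add is a self-dual version, in which a line and its dual are removed together.
The map $\alpha_x$ below is the first map of the ADHM monad at the origin (see \cite[Ch.\ 2]{Na}).
The passage from a codimension bound to normality of a zero fibre is standard (see e.g.\ \cite[\S3]{KLS}).
Finally, the enumeration of components in \S\ref{subsec: components}, given Lemma \ref{lem: dense}, is Choy's argument \cite[\S\S2.6--2.7]{Ch1} written out in block matrices.

\subsection{Contents}\label{subsec: contents}

In \S\ref{sec: SO-data} we collect the linear algebra, state Lemmas \ref{lem: codim} and \ref{lem: dense}, and deduce Theorem \ref{th: main} from them.
The two lemmas are proved in \S\ref{sec: codim} and \S\ref{sec: dense} respectively.

\section{SO-data as isotropic maps and the proof of Theorem \ref{th: main}}\label{sec: SO-data}

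In \S\S\ref{subsec: isotropic}--\ref{subsec: regular} we rewrite the equation $\mu=0$ and the regularity condition in terms of one linear map.
The key lemmas are stated in \S\ref{subsec: key}, and the theorem is deduced in \S\S\ref{subsec: proof}--\ref{subsec: components}.

All schemes are of finite type over $\cc$, and $\dim\emptyset=-\infty$.
We keep $W$ fixed, let $n$ vary, and write
	$$
	Z_n:=\mu\inv(0),\qquad D_n:=Z_n\setminus\mu\inv(0)^\reg .
	$$
Besides the usual theorems on dimensions of fibres, we quote three general facts.
	\begin{itemize}
	\item[(A)]
	A morphism $X\to Y$ of smooth irreducible varieties is flat if all its nonempty fibres have dimension $\dim X-\dim Y$ (\cite[Theorem 23.1]{Ma}).
	\item[(B)]
	A complete intersection in an affine space is Cohen--Macaulay.
	A Cohen--Macaulay scheme is reduced if its singular locus has codimension $\ge1$, and normal if this codimension is $\ge2$ (Serre's criteria; \cite[Proposition 18.13, Theorem 18.15]{Ei}).
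	\item[(C)]
	A connected Cohen--Macaulay scheme stays connected when a closed subset of codimension $\ge2$ is removed (Hartshorne \cite{Ha}; see also \cite[Theorem 18.12]{Ei}).
	\end{itemize}

\subsection{The ADHM equation as an isotropy condition}\label{subsec: isotropic}

The map $B\mapsto(B\,\cdot,\cdot)$ identifies $\fp$ with the alternating forms on $V$, and $\fg$ with the symmetric ones.
So the expected dimension of $Z_n$ is
	$$
	d_n:=\dim\bN-\dim\fg=2n(2n-1)+2nN-n(2n+1)=2n^2+(2N-3)n,
	$$
and
	\begin{equation}\label{eq: difference}
	d_n-d_{n-1}=4n+2N-5.
	\end{equation}

The space $E:=V\oplus V\oplus W$ carries the nondegenerate symmetric form
	$$
	\langle(u_1,u_2,w),(v_1,v_2,w')\rangle:=(u_2,v_1)-(u_1,v_2)+(w,w').
	$$
To $x=(B_1,B_2,i)\in\bN$ we attach the linear map
	$$
	\alpha_x\colon V\to E,\quad v\mapsto(B_1v,B_2v,i^*v).
	$$
For $u,v\in V$ we have
	\begin{equation}\label{eq: isotropy}
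	\langle\alpha_xu,\alpha_xv\rangle=(B_2u,B_1v)-(B_1u,B_2v)+(i^*u,i^*v)=(\mu(x)u,v).
	\end{equation}
Hence \textit{$\mu(x)=0$ if and only if $\alpha_x(V)$ is isotropic}.

The group $\cc^2$ acts on $Z_n$ by the \textit{translations} $x\mapsto(B_1+a_1,B_2+a_2,i)$.
They preserve regularity.

\subsection{Regular and non-regular data}\label{subsec: regular}

The following facts are standard, and we include their proofs.

\begin{lem}\label{lem: regular}
$(1)$ A point of $Z_n$ lies in $D_n$ if and only if it has a translate $x$ with $\Ker\alpha_x\ne0$.

$(2)$ The set $Z_n\setminus D_n$ is open in $Z_n$, and at each of its points the scheme $Z_n$ is smooth of dimension $d_n$.
\end{lem}

\begin{proof}
A subspace $S\subset V$ is $B_1,B_2$-invariant and contains $i(W)$ if and only if $S^\perp$ is $B_1,B_2$-invariant and lies in $\Ker(i^*)$.
So stability, costability and regularity are equivalent.

(1) A point of $D_n$ has a nonzero invariant subspace in $\Ker(i^*)$.
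On this subspace $[B_1,B_2]=-ii^*=0$, so it contains a common eigenvector of $B_1,B_2$.
A translation makes both eigenvalues zero.
Conversely, a nonzero $\Ker\alpha_x$ violates costability.

(2) Stability says that the images of $i(W)$ under all words in $B_1,B_2$ span $V$, which is an open condition.
It remains to see that $d\mu_x$ is surjective when $x$ is stable.
The spaces $\fp$ and $\fg$ are the two eigenspaces of the adjoint involution of $\End(V)$, so the trace form is nondegenerate on each of them.
For $\xi\in\fg$ and $(C_1,C_2,h)\in\bN$ we have
	$$
	\tr\bigl(\xi\, d\mu_x(C_1,C_2,h)\bigr)=\tr([B_2,\xi]C_1)+\tr([\xi,B_1]C_2)+2\tr(\xi ih^*),
	$$
and $[\xi,B_1],[\xi,B_2]\in\fp$.
Thus, if $\xi$ is orthogonal to the image of $d\mu_x$, it commutes with $B_1,B_2$ and satisfies $\xi i=0$.
Then $\Ker\xi$ is invariant and contains $i(W)$, so $\xi=0$.
\end{proof}

\subsection{Two key lemmas}\label{subsec: key}

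\begin{lem}\label{lem: codim}
If $N\ge3$, then $\dim Z_n=d_n$ and $\dim D_n\le d_n-(N-3)$.
\end{lem}

The generalized eigenspaces of any $B\in\fp$ are mutually orthogonal, since $B$ is self-adjoint.
They are therefore symplectic subspaces, and $B$ has at most $n$ distinct eigenvalues.
If it has $n$, these subspaces are planes.
In that case $B$ is a scalar on each of them, because the alternating forms on a plane form a line.
Define
	$$
	U_n:=\{(B_1,B_2,i)\in Z_n\mid B_1\text{ has $n$ distinct eigenvalues}\}.
	$$
This set is open in $Z_n$.
It is nonempty, as one sees by taking $B_2=0$ and $i=0$.

\begin{lem}\label{lem: dense}
If $N\ge4$, then $U_n$ is dense in $Z_n$.
\end{lem}

Lemma \ref{lem: dense} is needed only to count the components for $N=4$.

\subsection{Proof of Theorem \ref{th: main}: flatness, reducedness and normality}\label{subsec: proof}

Let $N\ge3$.
Every irreducible component of a fibre of $\mu$ has dimension at least $d_n$.
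The set
	$$
	\{x\in\bN\mid\dim_x\mu\inv(\mu(x))>d_n\}
	$$
is closed by semicontinuity, and it is invariant under scaling because $\mu$ is homogeneous.
By Lemma \ref{lem: codim} it does not contain $0$, so it is empty.
Hence $\mu$ is flat by (A).

In particular $Z_n$ is a complete intersection, so it is Cohen--Macaulay of pure dimension $d_n$.
Being a cone, it is connected.
By Lemmas \ref{lem: regular} and \ref{lem: codim}, its singular locus lies in the closed subset $D_n$ of codimension at least $N-3$.

For $N\ge4$ it follows that $\mu\inv(0)^\reg$ is open and dense, and that $Z_n$ is reduced by (B).
For $N\ge5$, $Z_n$ is normal by (B), and a connected normal scheme is irreducible.
This proves the whole theorem except (1).

\subsection{Proof of Theorem \ref{th: main}: the components for $N=4$}\label{subsec: components}

Write $V=V_1\oplus\cdots\oplus V_n$ as an orthogonal sum of copies of the symplectic plane $\cc^2$.
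Let $S\subset U_n$ be the set of data for which $B_1$ acts on each $V_l$ by a scalar $a_l$.
By \S\ref{subsec: key} we have $U_n=G.S$.
For such a $B_1$, formula \eqref{eq: isotropy} turns $\mu=0$ into
	$$
	(a_m-a_l)(B_2u,v)+(i^*u,i^*v)=0\qquad(u\in V_l,\ v\in V_m,\ l\le m).
	$$
For $l=m$ this says that $i^*(V_l)$ is isotropic.
For $l<m$ it determines the alternating form $(B_2\,\cdot,\cdot)$ on $V_l\times V_m$.
The restriction of this form to each $V_l$ is one free parameter.
Consequently
	$$
	S\cong A\times R^n,
	$$
where $A\subset\cc^{2n}$ is the irreducible open set formed by the distinct $a_l$ and the $n$ free parameters, and $R$ is the set of linear maps $\cc^2\to W$ with isotropic image.

Let $N=4$.
The variety of isotropic planes in $W$ is a disjoint union $L_+\sqcup L_-$ of two projective lines, the rulings of the quadric surface in $\pp(W)$.
Every isotropic subspace lies in an isotropic plane.
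So $R=R_+\cup R_-$, where $R_\pm$ consists of the maps with image in some member of $L_\pm$.
Each $R_\pm$ is irreducible, being the image of a vector bundle over $L_\pm$.
The group $G$ is connected and contains the permutations of the $V_l$.
Hence $U_n$ is the union of the irreducible constructible sets
	$$
	Y_r:=G.(A\times R_+^{\,r}\times R_-^{\,n-r}),\qquad 0\le r\le n.
	$$
Lemma \ref{lem: dense} gives $Z_n=\overline{Y_0}\cup\cdots\cup\overline{Y_n}$.

It remains to exclude inclusions among these closures.
Say that a point of $U_n$ has \textit{type} $r$ if $i^*$ maps $r$ of the eigenplanes of $B_1$ onto members of $L_+$ and the other $n-r$ onto members of $L_-$.
Such points exist, and they lie in $Y_r$ and in no other $Y_s$.
The eigenplanes of $B_1$ vary continuously on $U_n$, so the points of type $r$ form an open subset of $Z_n$ in the classical topology.
The Zariski closure of the constructible set $Y_s$ equals its classical closure, and so contains no point of type $r\ne s$.
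Thus $\overline{Y_r}\not\subset\overline{Y_s}$ for $r\ne s$, and $Z_n$ has exactly $n+1$ irreducible components.
\qed

\section{Dimension estimate via isotropic reduction: proof of Lemma \ref{lem: codim}}\label{sec: codim}

In \S\ref{subsec: reduction} we describe the fibres of isotropic reduction.
In \S\ref{subsec: count} we use them to carry dimension bounds from $Z_{n-1}$ to $Z_n$.
The induction is completed in \S\ref{subsec: induction}.
Throughout, $N\ge3$.

For a closed subset $X\subset Z_n$ and $k\ge0$ we consider the locally closed set
	$$
	X^{(k)}:=\{x\in X\mid\dim\Ker\alpha_x=k\}.
	$$

\subsection{Isotropic reduction}\label{subsec: reduction}

Let $n\ge1$.
Choose $e,f\in V$ with $(e,f)=1$, and let $V'$ be the orthogonal complement of $\cc e\oplus\cc f$, so that $V'\cong e^\perp/\cc e$.
The pair $(V',W)$ gives the spaces $\bN'\supset Z_{n-1}$ and $E'=V'\oplus V'\oplus W\subset E$.
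Put
	$$
	F:=\{x\in Z_n\mid\alpha_xe=0\}.
	$$

\begin{lem}\label{lem: reduction}
There is a morphism $\pi\colon F\to Z_{n-1}$, $(B_1,B_2,i)\mapsto(B_1',B_2',i')$, with the following properties.

$(1)$ The fibre over each point of $Z_{n-1}^{(l)}$ has dimension $2n+N-3+l$.

$(2)$ $\det(t-B_1)=t^2\det(t-B_1')$.
\end{lem}

\begin{proof}
A point $x\in\bN$ with $\alpha_xe=0$ amounts to two alternating forms $(B_s\,\cdot,\cdot)$, $s=1,2$, and a $W$-valued linear map $i^*$, all defined on $V/\cc e\cong V'\oplus\cc f$.
Their restrictions to $V'$ make up an arbitrary point $x'=(B_1',B_2',i')\in\bN'$.
The remaining data are the two linear forms $(B_sf,\cdot)$ on $V'$ and the vector $i^*f$.
Since $(B_sf,e)=(B_sf,f)=0$, we have $B_sf\in V'$.
So the remaining data make up an arbitrary vector $y:=\alpha_xf\in E'$, and $x\mapsto(x',y)$ is a linear isomorphism
	$$
	\{x\in\bN\mid\alpha_xe=0\}\cong\bN'\oplus E'.
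	$$

For $v\in V'$, the vector $B_sv-B_s'v$ is orthogonal to $V'$ and to $e$, so it lies in $\cc e$.
Hence $\alpha_xv-\alpha_{x'}v$ lies in $\cc e\oplus\cc e\oplus0$, a subspace of $E$ orthogonal to itself and to $E'$.
It follows that $\alpha_x(V)$ is isotropic if and only if $\alpha_{x'}(V')+\cc y$ is.
By \eqref{eq: isotropy},
	$$
	F\cong\{(x',y)\in Z_{n-1}\times E'\mid y\perp\alpha_{x'}(V'),\ \langle y,y\rangle=0\}.
	$$
We set $\pi(x):=x'$.

(1) Let $x'\in Z_{n-1}^{(l)}$.
Then $I:=\alpha_{x'}(V')$ is an isotropic subspace of dimension $2n-2-l$ in $E'$, and $\dim E'=4n-4+N$.
Its orthogonal $I^\perp\subset E'$ has dimension $2n-2+N+l$.
The restriction of the form to $I^\perp$ has radical $I\ne I^\perp$, so it is nonzero.
The fibre $\{y\in I^\perp\mid\langle y,y\rangle=0\}$ is therefore a hypersurface in $I^\perp$.

(2) $B_1$ preserves the flag $\cc e\subset e^\perp\subset V$ and acts on its successive quotients by $0$, $B_1'$, $0$.
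\end{proof}

\subsection{Counting in two ways}\label{subsec: count}

The next lemma will be used with $c=0$ in \S\ref{subsec: induction} and with $c=1$ in \S\ref{sec: dense}.

\begin{lem}\label{lem: count}
Let $X\subset Z_n$ be a closed subset invariant under $G$ and the translations, and let $X'\subset Z_{n-1}$ be a closed subset containing $\pi(X\cap F)$.
Suppose that $c$ is an integer with
	$$
	\dim X'^{(l)}+l\le d_{n-1}-c\quad\text{for all $l\ge0$.}
	$$
Then:

$(1)$ $\dim X^{(k)}+k\le d_n-c-(N-2)$ for all $k\ge1$.

$(2)$ $\dim(X\cap D_n)\le d_n-c-(N-3)$.
\end{lem}

\begin{proof}
The hypothesis and Lemma \ref{lem: reduction} (1) give
	$$
	\dim(X\cap F)\le d_{n-1}-c+2n+N-3.
	$$
Consider
	$$
	P:=\{(x,v)\in X\times(V\setminus\{0\})\mid\alpha_xv=0\}.
	$$
The group $G$ acts on $P$ and is transitive on $V\setminus\{0\}$.
So every fibre of the second projection is isomorphic to $X\cap F$.
Using \eqref{eq: difference} we get
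	$$
	\dim P\le d_{n-1}-c+4n+N-3=d_n-c-(N-2).
	$$
For $k\ge1$, the fibres of the first projection over $X^{(k)}$ have dimension $k$.
This proves (1).

By Lemma \ref{lem: regular} (1), $X\cap D_n$ is the union over $k\ge1$ of the images of $\cc^2\times X^{(k)}$ under the translation action.
By (1), each image has dimension at most $2+d_n-c-(N-2)-1$.
This proves (2).
\end{proof}

\subsection{Proof of Lemma \ref{lem: codim}}\label{subsec: induction}

We prove the lemma by induction on $n$, together with the inequality
	\begin{equation}\label{eq: strata}
	\dim Z_n^{(k)}+k\le d_n-(N-2)\quad\text{for all $k\ge1$.}
	\end{equation}
For $n=0$, $Z_0$ is a point, $d_0=0$, and the sets $D_0$ and $Z_0^{(k)}$, $k\ge1$, are empty.

Let $n\ge1$.
The induction hypothesis gives $\dim Z_{n-1}^{(l)}+l\le d_{n-1}$ for all $l\ge0$.
So Lemma \ref{lem: count} applies with $X=Z_n$, $X'=Z_{n-1}$ and $c=0$.
It yields \eqref{eq: strata} and
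	$$
	\dim D_n\le d_n-(N-3)\le d_n.
	$$
With Lemma \ref{lem: regular} (2) this gives $\dim Z_n\le d_n$.
Equality holds because $Z_n$ is nonempty and is cut out of $\bN$ by $\dim\fg$ equations.
\qed

\begin{rk}
The bound $N-3$ is attained for $n=1$.
There $B_1,B_2$ are scalars, and $D_1$ consists of the data for which $i^*(V)$ lies in an isotropic line.
So $\dim D_1=N+2=d_1-(N-3)$.
\end{rk}

\section{Density via connectedness: proof of Lemma \ref{lem: dense}}\label{sec: dense}

Let $N\ge4$ and $T_n:=Z_n\setminus U_n$.
This set is closed and invariant under $G$ and the translations.
Recall from \S\ref{subsec: proof}, which did not use Lemma \ref{lem: dense}, that $Z_n$ is connected and Cohen--Macaulay of pure dimension $d_n$.
We show by induction on $n$ that $T_n$ is nowhere dense.
The set $T_0$ is empty, so let $n\ge1$.

Put
	$$
	X':=T_{n-1}\cup\{x'\in Z_{n-1}\mid\det B_1'=0\}.
	$$
Outside $X'$, the operator $B_1'$ has $n-1$ distinct nonzero eigenvalues.
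So Lemma \ref{lem: reduction} (2) shows that $\pi(T_n\cap F)\subset X'$.
Both parts of $X'$ are closed and nowhere dense in $Z_{n-1}$: the first by induction, and the second because a general translation makes $B_1'$ invertible.
Hence $\dim X'\le d_{n-1}-1$.
For $l\ge1$, \eqref{eq: strata} gives $\dim X'^{(l)}+l\le d_{n-1}-1$ as well.
Now Lemma \ref{lem: count} (2), with $X=T_n$ and $c=1$, yields
	$$
	\dim(T_n\cap D_n)\le d_n-1-(N-3)\le d_n-2.
	$$
Therefore $Z_n\setminus(T_n\cap D_n)$ meets every irreducible component of $Z_n$, and it is connected by (C).

Let $C$ be the union of the irreducible components of $Z_n$ which meet $U_n$, and let $C'\subset T_n$ be the union of the others.
A point of $C\cap C'$ lies on two components, so it is singular and belongs to $D_n$ by Lemma \ref{lem: regular} (2).
Thus $C\cap C'\subset T_n\cap D_n$, and $C,C'$ divide the connected set $Z_n\setminus(T_n\cap D_n)$ into two disjoint closed subsets.
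Since $U_n\ne\emptyset$, we conclude that $C'=\emptyset$.
So $U_n$ is dense in $Z_n$.
This proves Lemma \ref{lem: dense} and completes the proof of Theorem \ref{th: main}.
\qed

\end{document}
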